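\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{Sublemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cc}{\mathfrak c}
\newcommand{\fcal}{\mathcal F}
\newcommand{\gcal}{\mathcal G}
\newcommand{\wcal}{\mathcal W}
\newcommand{\sfr}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\hL}{\operatorname{hL}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}

\title{Large spaces of small spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spread $s(X)$ of a space $X$ is the supremum of the sizes of its
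discrete subspaces. Hajnal and Juh\'asz proved that $|X|\le 2^{2^{s(X)}}$
if $X$ is Hausdorff. We show that
(i) CH alone yields a 0-dimensional hereditarily separable space of size
$2^{\cc}$ and a 0-dimensional hereditarily Lindel\"of space of weight
$2^{\cc}$, which solves a problem of Dow and Juh\'asz,
(ii) under GCH the Hajnal--Juh\'asz bound is attained for every value of
the spread,
(iii) the examples keep their properties in all finite powers and can be
made topological groups,
(iv) spaces with $|X|>2^{s(X)}$ exist unless the singular cardinal
hypothesis fails at every singular strong limit cardinal.
\end{abstract}
\maketitle

\section{Introduction}

This paper takes up a general question which lies behind \cite{HJ5} and
\cite{JNSS}: how large can a space be if some uncountable configuration
of points and open sets is forbidden in it? Those papers forbid two
disjoint uncountable open sets. One of the tools of \cite{JNSS} is a
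partition relation of type $(\omega_1;\omega_1)$ below the continuum,
forced with the pseudo-product of \cite{FSS}. Dow and Juh\'asz \cite{DJ}
have recently applied the same forcing and the same kind of relation to
the classical case, where uncountable discrete subspaces are forbidden.
We solve some of the problems they raised. We begin with the cardinal
functions involved.

\begin{definition}
Let $X$ be a Hausdorff space. Its \emph{spread} $s(X)$,
\emph{hereditary density} $\hd(X)$ and \emph{hereditary Lindel\"of
degree} $\hL(X)$ are the least infinite cardinals which bound,
respectively, the sizes of the discrete subspaces, the densities of the
subspaces and the Lindel\"of degrees of the subspaces of $X$. The weight
of $X$ is $w(X)$ and the number of its open sets is $o(X)$.
\end{definition}

Both $\hd(X)$ and $\hL(X)$ are at least $s(X)$. Two basic inequalities
of the subject (see \cite{HJ1} and \cite{J}) are
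\begin{equation}\tag{$*$}
|X|\le 2^{2^{s(X)}}\ \text{ for Hausdorff $X$},\qquad
w(X)\le 2^{2^{s(X)}}\ \text{ for regular $X$}.
\end{equation}

Hajnal and Juh\'asz \cite{HJ2,HJ3} showed by forcing that the second
exponential may be needed, and Juh\'asz and Shelah \cite{JS} did this
with a large continuum. Fedorchuk \cite{F} constructed a compact
hereditarily separable space of size $2^{\cc}$ from $\diamondsuit$.
The spaces built in \cite{HJ4} from $2^\kappa=\kappa^+$ alone have size
and weight only $2^\kappa$.

In the other direction, Todor\v cevi\'c \cite{T} proved it consistent
that Hausdorff spaces of countable spread have size at most $\cc$.
Starting from a weakly compact cardinal, Dow and Juh\'asz obtained this
together with $o(X)\le\cc$ for every regular $X$ of countable spread.
They asked the following \cite[Problems 2.8--2.10]{DJ}.
\begin{enumerate}
\item[(A)] Is either of these two bounds consistent with CH?
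\item[(B)] Can the bound on $o(X)$ hold for all Hausdorff spaces of
countable spread?
\item[(C)] Is it consistent that $|X|\le 2^{s(X)}$ for all regular $X$,
or that $w(X)\le 2^{\hL(X)}$ for all regular $X$?
\end{enumerate}

Section \ref{sc:spaces} contains our main result, theorem \ref{tm:main}.
It says that \emph{if $2^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$, then
both bounds in $(*)$ are attained by 0-dimensional spaces of spread
$\kappa$}. So cardinal arithmetic by itself produces the large examples.
The case $\kappa=\omega$ answers (A) in the negative. The theorem is
derived from the existence of a certain independent family of
$2^{\kappa^+}$ subsets of $\kappa^+$.

This family is constructed in section \ref{sc:family}. The recursion
against a list of $\kappa^+$ small objects follows \cite{HJ4}. The use of
all branches of a full tree of height $\kappa^+$ is in the spirit of
\cite{F}, and reading one matrix by rows and by columns is a standard
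duality, cf.\ \cite{Z}. The difficulty is that a space of size
$2^{\kappa^+}$ has too many subsets of size $\kappa$ to be listed. We
list only their truncations, and lemmas \ref{lm:sample} and
\ref{lm:label} show that this is enough.

Section \ref{sc:models} deals with (B) and (C). The cardinal $\kappa$ in
theorem \ref{tm:main} may be singular. It follows that both statements
in (C) contradict the singular cardinal hypothesis, so neither can be
proved consistent without large cardinals. We do not decide whether they
are refutable in ZFC. A short ZFC example answers (B) in the negative.

For undefined topological notions see \cite{J}. We write ${}^{I}2$ for
the set of functions from $I$ to $2$, and give it the product topology
when it is regarded as a space. Recall that $\hd(X)>\kappa$
(respectively $\hL(X)>\kappa$) if and only if $X$ contains a sequence of
length $\kappa^+$ in which every term has a neighborhood missing all
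earlier (respectively all later) terms.

\section{Large spaces from an instance of GCH}\label{sc:spaces}

\begin{theorem}\label{tm:main}
Let $\kappa$ be an infinite cardinal with $2^{<\kappa}=\kappa$ and
$2^\kappa=\kappa^+$, and put $\lambda=2^{2^\kappa}$.
\begin{enumerate}
\item[(1)] There is $X\subseteq{}^{\kappa^+}2$ such that $|X|=\lambda$
and $\hd(X^n)\le\kappa$ for all $n<\omega$.
\item[(2)] There is a dense $Y\subseteq{}^{\lambda}2$ such that
$w(Y)=\lambda$ and $\hL(Y^n)\le\kappa$ for all $n<\omega$.
\end{enumerate}
\end{theorem}

Both spaces come from the next statement, which is proved in section
\ref{sc:family}. We regard $x\in B^k$ as a function from $k$ to $B$, so
$F\circ x\in{}^k2$ whenever $F:B\to2$.

\begin{theorem}\label{tm:family}
Let $\kappa$ be an infinite cardinal with $2^{<\kappa}=\kappa$ and
$2^\kappa=\kappa^+$, and let $B={}^{\kappa^+}2$. There are functions
$F_\alpha:B\to2$ for $\alpha<\kappa^+$ with the following properties.
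\begin{enumerate}
\item[(a)] Every finite partial function from $B$ to $2$ is contained in
some $F_\alpha$.
\item[(b)] If $k<\omega$, and $x_\xi\in B^k$ and
$a_\xi\in[\kappa^+]^{<\omega}$ for $\xi<\kappa^+$, then there are
$\xi<\eta<\kappa^+$ such that
\[
F_\alpha\circ x_\xi=F_\alpha\circ x_\eta
\quad\text{for all }\alpha\in a_\eta .
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of theorem \ref{tm:main}]
Note that $|B|=\lambda$.

(1) For $b\in B$ define $f_b\in{}^{\kappa^+}2$ by
$f_b(\alpha)=F_\alpha(b)$, and let $X=\{f_b:b\in B\}$. By (a) the $f_b$
are distinct, so $|X|=\lambda$.

Suppose that $\hd(X^n)>\kappa$. Then there are $x_\eta\in B^n$ for
$\eta<\kappa^+$ such that each point
$\langle f_{x_\eta(m)}:m<n\rangle$ has a basic neighborhood which
contains none of the earlier points. Let $a_\eta$ be the finite set of
those $\alpha<\kappa^+$ on which this neighborhood depends. If
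$\xi<\eta$ are given by (b), then $f_{x_\xi(m)}$ and $f_{x_\eta(m)}$
agree on $a_\eta$ for every $m<n$. This contradicts the choice of the
neighborhood.

(2) Let $Y=\{F_\alpha:\alpha<\kappa^+\}$. By (a) it is dense in
${}^B2$. If $w(Y)<\lambda$, then $Y$ has a base which consists of the
traces of fewer than $\lambda$ elementary open sets. Take $b\in B$ on
which none of these sets depends. By (a), no nonempty member of the base
is contained in the nonempty open set $\{y\in Y:y(b)=1\}$. Hence
$w(Y)=\lambda$.

Suppose that $\hL(Y^n)>\kappa$. Then there are points
$y_\xi=\langle F_{\alpha(\xi,l)}:l<n\rangle$ and finite sequences $x_\xi$
from $B$, for $\xi<\kappa^+$, such that
\[
U_\xi=\{y\in Y^n: y(l)\circ x_\xi=F_{\alpha(\xi,l)}\circ x_\xi
\text{ for all }l<n\}
\]
contains no $y_\eta$ with $\eta>\xi$. After thinning out we may assume
that all $x_\xi$ have the same length and that
$F_{\alpha(\xi,l)}\circ x_\xi=\eps_l$ does not depend on $\xi$. Apply (b)
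with $a_\xi=\{\alpha(\xi,l):l<n\}$. We get $\xi<\eta$ with
\[
F_{\alpha(\eta,l)}\circ x_\xi=F_{\alpha(\eta,l)}\circ x_\eta=\eps_l
\quad\text{for all }l<n.
\]
Thus $y_\eta\in U_\xi$, a contradiction.
\end{proof}

Since $2^{<\omega}=\omega$, we have the answer to (A).

\begin{corollary}\label{co:ch}
CH implies that there are a 0-dimensional hereditarily separable space of
size $2^{\cc}$ and a 0-dimensional hereditarily Lindel\"of space of
weight $2^{\cc}$. Each of them has countable spread and more than $\cc$
open sets.
\end{corollary}

\begin{remark}
Compactness, which Fedorchuk's space has, cannot be added here. Dow and
Eisworth \cite{DE} proved it consistent with CH that all compact spaces
of countable tightness are sequential. In their model a compact
hereditarily separable space is separable and sequential, so it has size
at most $\cc$.
\end{remark}

\begin{corollary}\label{co:gch}
Under GCH, for every infinite $\kappa$ there are 0-dimensional spaces $X$
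and $Y$ with $s(X)=\hd(X)=s(Y)=\hL(Y)=\kappa$ and
$|X|=w(Y)=2^{2^\kappa}$.
\end{corollary}

\begin{proof}
Take the spaces of theorem \ref{tm:main}. For $\sigma<\kappa$ we have
$2^{2^\sigma}\le2^\kappa<2^{2^\kappa}$, so by $(*)$ neither has spread
less than $\kappa$.
\end{proof}

The information about finite powers lets us pass to groups. For
$\kappa=\omega$, Dikranjan and Shakhmatov \cite{DS} proved the
equivalence in part (1) below in a forcing extension.

\begin{corollary}\label{co:groups}
Let $\kappa$ and $\lambda$ be as in theorem \ref{tm:main}.
\begin{enumerate}
\item[(1)] An Abelian group $G$ has a Hausdorff group topology with
$\hd(G)\le\kappa$ if and only if $|G|\le\lambda$. The topology can be
chosen precompact and such that $\hd(G^n)\le\kappa$ for all $n<\omega$.
\item[(2)] The group ${}^\lambda2$ has a dense subgroup $H$ with
$\hL(H^n)\le\kappa$ for all $n<\omega$.
\end{enumerate}
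\end{corollary}

\begin{proof}
The bounds $\hd\le\kappa$ and $\hL\le\kappa$ pass to subspaces,
continuous images and countable unions. For (2), let $H$ be generated by
$Y$. Each $H^n$ is a countable union of continuous images of finite
powers of $Y$.

In (1), the condition is necessary by $(*)$. For the converse, let $D$ be
a copy of $\mathbb Q\oplus\mathbb Q/\mathbb Z$ in the circle group
$\mathbb T$. If $|G|\le\lambda$, then the divisible hull of $G$ embeds in
the direct sum $D^{(B)}$. Define a homomorphism
$h:D^{(B)}\to\mathbb T^{\kappa^+}$ by
\[
h(g)(\alpha)=\sum_{b\in B}F_\alpha(b)\,g(b).
\]
If $g\ne0$, then by theorem \ref{tm:family}(a) some $F_\alpha$ equals $1$
at exactly one point of the support of $g$. So $h$ is injective. The
range of $h$ is the union of the images of the continuous maps
\[
X^k\to\mathbb T^{\kappa^+},\qquad
\langle f_m:m<k\rangle\mapsto
\Bigl\langle\sum_{m<k}f_m(\alpha)d_m:\alpha<\kappa^+\Bigr\rangle,
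\]
where $k<\omega$ and $d_0,\dots,d_{k-1}\in D$. There are only countably
many such maps. Hence the topology which $h$ induces on $G$ is as
required.
\end{proof}

\section{An independent family on $\kappa^+$}\label{sc:family}

In this section we prove theorem \ref{tm:family}. We fix an infinite
cardinal $\kappa$ with $2^{<\kappa}=\kappa$. The assumption
$2^\kappa=\kappa^+$ is not needed until the three lemmas have been
proved.

The elements of $T={}^{<\kappa^+}2$ are called \emph{nodes}, and
$B={}^{\kappa^+}2$ as before. For $u,v\in T\cup B$ we write $u\perp v$ if
neither extends the other. For $x\in B^k$ let
$x\rest\delta=\langle x(m)\rest\delta:m<k\rangle$. Throughout the
definitions and lemmas, $1\le k<\omega$.

\begin{definition}
An \emph{obstacle} (for $k$-tuples) is a set $W\subseteq k\times T$. A
tuple $s\in(T\cup B)^k$ \emph{avoids} $W$ if $s(m)\perp w$ for all
$\langle m,w\rangle\in W$. If $S$ is a set of $k$-tuples and $\wcal$ is a
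set of obstacles, then $S'\subseteq S$ is \emph{$\wcal$-dense in $S$} if
every $W\in\wcal$ which is avoided by a member of $S$ is avoided by a
member of $S'$.
\end{definition}

\begin{lemma}\label{lm:dense}
Let $\delta\le\kappa^+$ and $S\subseteq({}^\delta2)^k$. Let $\sigma>0$ be
a cardinal, and let $\wcal_\sigma$ be the set of obstacles of size at
most $\sigma$. Then $S$ has a $\wcal_\sigma$-dense subset which is finite
if $\sigma$ is finite, and has size at most $2^\sigma$ otherwise.
\end{lemma}

\begin{proof}
Put $\rho=\omega$ if $\sigma$ is finite and $\rho=(2^\sigma)^+$
otherwise. By the theorems of Ramsey and of Erd\H os and Rado \cite{ER}
we have $\rho\to(\omega)^2_{k\cdot\sigma}$.

Suppose that no subset of $S$ of size less than $\rho$ is
$\wcal_\sigma$-dense. By recursion choose $s_i\in S$ and
$W_i\in\wcal_\sigma$ for $i<\rho$ such that $W_i$ is avoided by $s_i$ but
by no $s_j$ with $j<i$. Replacing each node $w$ by $w\rest\delta$, we may
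assume that the nodes occurring in $W_i$ have length at most $\delta$.
Fix injections $e_i:W_i\to\sigma$. For $j<i$ choose
$\langle m,w\rangle\in W_i$ with $w\subseteq s_j(m)$, and give $\{j,i\}$
the color $\langle m,e_i(m,w)\rangle$.

Let $i_0<i_1<\cdots$ be homogeneous. Then there is $m<k$, and there are
nodes $w_n$ for $n\ge1$, such that $\langle m,w_n\rangle\in W_{i_n}$ and
\[
w_n\subseteq s_{i_l}(m)\quad\text{for all }l<n.
\]
The $w_n$ are pairwise comparable, being initial segments of
$s_{i_0}(m)$. Now $s_{i_n}(m)$ extends $w_{n+1}$, but it does not extend
$w_n$ because $s_{i_n}$ avoids $W_{i_n}$. So $w_{n+1}$ is strictly
shorter than $w_n$ for every $n\ge1$, which is impossible.
\end{proof}

\begin{definition}
A \emph{sample} is a set $\fcal\subseteq({}^\delta2)^k$, for some
$\delta<\kappa^+$ and some $k$, such that $|\fcal|\le\kappa$ and the map
$\langle s,m\rangle\mapsto s(m)$ is one-to-one on $\fcal\times k$. A
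tuple $x\in B^k$ is a \emph{limit} of $\fcal$ if every obstacle of size
less than $\kappa$ which is avoided by $x$ is avoided by a member of
$\fcal$.
\end{definition}

Subsets of samples are samples. The empty obstacle shows that a sample
which has a limit is nonempty.

\begin{lemma}\label{lm:sample}
Let $x_\xi\in B^k$ for $\xi<\kappa^+$, and assume that
$\langle\xi,m\rangle\mapsto x_\xi(m)$ is one-to-one. Then there are
$\gamma,\delta<\kappa^+$ such that
$\fcal=\{x_\xi\rest\delta:\xi<\gamma\}$ is a sample and $x_\eta$ is a
limit of $\fcal$ whenever $\gamma\le\eta<\kappa^+$.
\end{lemma}

\begin{proof}
Apply lemma \ref{lm:dense} to $\{x_\xi:\xi<\kappa^+\}$ for each nonzero
cardinal $\sigma<\kappa$. As $2^{<\kappa}=\kappa$, the union of the
resulting subsets has size at most $\kappa$. So there is
$\gamma<\kappa^+$ such that every obstacle of size less than $\kappa$
which is avoided by some $x_\eta$ is avoided by some $x_\xi$ with
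$\xi<\gamma$. Choose $\delta<\kappa^+$ so large that the nodes
$x_\xi(m)\rest\delta$, for $\xi<\gamma$ and $m<k$, are distinct. Then
$\fcal$ is a sample.

Let $\eta\ge\gamma$, and let $W$ be an obstacle of size less than
$\kappa$ which $x_\eta$ avoids. Put
\[
E=\{\xi<\gamma: x_\xi(m)\rest\delta\subseteq w
\text{ for some }\langle m,w\rangle\in W\}.
\]
Each element of $W$ puts at most one ordinal into $E$, so $|E|\le|W|$.
For $\xi\in E$ choose a node $v_\xi$ which is an initial segment of
$x_\xi(0)$ but not of $x_\eta(0)$. The obstacle
\[
W'=W\cup\{\langle0,v_\xi\rangle:\xi\in E\}
\]
has size less than $\kappa$ and is avoided by $x_\eta$. Hence it is
avoided by some $x_\xi$ with $\xi<\gamma$, and then $\xi\notin E$.

Let $\langle m,w\rangle\in W$. We have
$w\not\subseteq x_\xi(m)\rest\delta$ because $x_\xi$ avoids $W$, and
$x_\xi(m)\rest\delta\not\subseteq w$ because $\xi\notin E$. Thus
$x_\xi\rest\delta$ avoids $W$.
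\end{proof}

Next we describe the functions which will serve as the $F_\alpha$.

\begin{definition}
A \emph{labelling} is a pair $c=\langle c^0,c^1\rangle$ of subsets of $T$
such that $u\perp v$ for all $u\in c^0$ and $v\in c^1$. Its size is
$|c^0\cup c^1|$, and labellings are ordered by coordinatewise inclusion.
Define $F_c:B\to2$ by letting $F_c(b)=1$ if and only if $b$ extends a
member of $c^1$. For a sample $\fcal$ of $k$-tuples and $\eps\in{}^k2$
let
\[
\fcal[c,\eps]=\{s\in\fcal: s(m)\in c^{\eps(m)}\text{ for all }m<k\}.
\]
\end{definition}

For both $j=0$ and $j=1$ the definition gives
\begin{equation}\tag{\dag}
\text{if $b\in B$ extends a member of $c^j$, then $F_c(b)=j$.}
\end{equation}

The following lemma is the heart of the construction. A single
labelling, built in $\kappa$ steps, takes care of all the limits of the
given samples, however many there are.

\begin{lemma}\label{lm:label}
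Let $\sfr$ be a set of at most $\kappa$ samples and let $d$ be a finite
labelling. There is a labelling $c$ extending $d$ such that whenever
$\fcal\in\sfr$ and $x$ is a limit of $\fcal$, then $x$ is also a limit of
$\fcal[c,F_c\circ x]$.
\end{lemma}

\begin{proof}
Let $\fcal\subseteq({}^\delta2)^k$ be a sample and let $\mu$ be a
cardinal. Call a set $\wcal$ of obstacles \emph{$\mu$-small for $\fcal$}
if every $S\subseteq\fcal$ has a $\wcal$-dense subset of size at most
$\mu$.

\begin{sublemma}\label{sl:small}
The set of obstacles of size less than $\kappa$ is the union of at most
$\kappa$ sets, each of which is $\mu$-small for $\fcal$ for some
$\mu<\kappa$.
\end{sublemma}

\begin{proof}[Proof of the sublemma]
Assume first that $\kappa$ is regular, so that
$\kappa^{<\kappa}=\kappa$. Call two obstacles equivalent if they are
avoided by the same members of $\fcal$. Every equivalence class is
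$1$-small for $\fcal$. Let $R$ be the set of all initial segments, proper
or not, of the nodes $s(m)$ with $s\in\fcal$ and $m<k$. Then
$|R|\le\kappa$. An obstacle $W$ is equivalent to
\[
\{\langle m,w\rest\delta\rangle:\langle m,w\rangle\in W
\text{ and }w\rest\delta\in R\}\subseteq k\times R.
\]
So the obstacles of size less than $\kappa$ fall into at most $\kappa$
classes.

Now assume that $\kappa$ is singular. If $\cf(\kappa)\le\sigma<\kappa$,
then $2^\sigma\le\kappa$ and $\cf(2^\sigma)>\cf(\kappa)$, so
$2^\sigma<\kappa$. By lemma \ref{lm:dense}, the sets $\wcal_\sigma$ for
these $\sigma$ are as required.
\end{proof}

Fix such a decomposition for each $\fcal\in\sfr$. A \emph{task} is a
triple $\langle\fcal,\eps,\wcal\rangle$, where $\fcal\in\sfr$ is a sample
of $k$-tuples, $\eps\in{}^k2$, and $\wcal$ is one of the sets in the
decomposition for $\fcal$. There are at most $\kappa$ tasks. Split
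$\kappa$ into $\kappa$ sets of size $\kappa$, give each task its own set,
and pick a large enough ordinal from that set. In this way distinct
tasks get distinct numbers $i<\kappa$, and if
$\langle\fcal,\eps,\wcal\rangle$ has number $i$, then $\wcal$ is
$|i|$-small for $\fcal$.

We define an increasing sequence $\langle c_i:i\le\kappa\rangle$ of
labellings. Let $c_0=d$ and take unions at limit steps. If $i$ is not the
number of a task, let $c_{i+1}=c_i$. If $i$ is the number of
$\langle\fcal,\eps,\wcal\rangle$, consider the obstacle
\[
V_i=\{\langle m,w\rangle: m<k\text{ and }w\in c_i^{1-\eps(m)}\}.
\]
Let $S_i$ be the set of those members of $\fcal$ which avoid $V_i$.
Choose a $\wcal$-dense subset $S_i'$ of $S_i$ with $|S_i'|\le|i|$, and
put
\[
c_{i+1}^j=c_i^j\cup\{s(m):s\in S_i',\ m<k,\ \eps(m)=j\}
\quad\text{for }j<2.
\]
This is a labelling. Indeed, a new node and an old node with opposite
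labels are incomparable because the members of $S_i'$ avoid $V_i$. Two
new nodes with opposite labels are distinct and of the same length,
because $\fcal$ is a sample.

The labelling $c_i$ is finite for finite $i$ and has size at most $|i|$
for infinite $i$. Hence $|V_i|<\kappa$ whenever $V_i$ is defined. Put
$c=c_\kappa$.

Let $x$ be a limit of $\fcal\in\sfr$, let $\eps=F_c\circ x$, and let $W$
be an obstacle of size less than $\kappa$ which $x$ avoids. Take a task
$\langle\fcal,\eps,\wcal\rangle$ with $W\in\wcal$, and let $i$ be its
number. By (\dag), $x(m)$ extends no member of $c^{1-\eps(m)}$. So $x$
avoids $V_i\cup W$. Since $x$ is a limit of $\fcal$, some member of
$\fcal$ avoids $V_i\cup W$; in other words, some member of $S_i$ avoids
$W$. By density, some member of $S_i'$ avoids $W$. As
$S_i'\subseteq\fcal[c,\eps]$, the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:family}]
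Since $2^\kappa=\kappa^+$, we have $|T|=|T|^\kappa=\kappa^+$. List all
samples as $\langle\fcal_\nu:\nu<\kappa^+\rangle$ and all finite
labellings as $\langle d_\alpha:\alpha<\kappa^+\rangle$.

We choose labellings $c_\alpha$ by recursion on $\alpha<\kappa^+$. Let
$\sfr_\alpha$ be the closure of $\{\fcal_\nu:\nu<\alpha\}$ under the
operations $\fcal\mapsto\fcal[c_\beta,\eps]$, where $\beta<\alpha$ and
$\eps$ is a binary sequence of the appropriate length. Then
$|\sfr_\alpha|\le\kappa$. Let $c_\alpha$ be given by lemma
\ref{lm:label} for $\sfr_\alpha$ and $d_\alpha$, and put
$F_\alpha=F_{c_\alpha}$. Note that the sets $\sfr_\alpha$ increase with
$\alpha$.

To check (a), let $f$ be a finite partial function from $B$ to $2$.
Choose $\delta<\kappa^+$ such that the nodes $b\rest\delta$ for
$b\in\dom(f)$ are distinct. The two sets $\{b\rest\delta:f(b)=j\}$,
$j<2$, form a finite labelling, say $d_\alpha$. Then
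$f\subseteq F_\alpha$ by (\dag).

To check (b), let $x_\xi$ and $a_\xi$ be given. We are free to pass to a
subsequence of length $\kappa^+$, so we may assume that
\begin{enumerate}
\item[(i)] the sets $a_\xi$ form a $\Delta$-system with kernel $a$,
\item[(ii)] for each $\alpha\in a$ the sequence $F_\alpha\circ x_\xi$
does not depend on $\xi$,
\item[(iii)] the ranges of the $x_\xi$ form a $\Delta$-system with kernel
$r$, and $x_\xi\cap(k\times r)$ does not depend on $\xi$,
\item[(iv)] the set $\{\langle m,m'\rangle:x_\xi(m)=x_\xi(m')\}$ does not
depend on $\xi$.
\end{enumerate}
The required equations hold automatically at the coordinates $m$ with
$x_\xi(m)\in r$. A coordinate which repeats an earlier one adds no new
equation. Delete the coordinates of these two kinds. If none is left, we
are done. Otherwise $k\ge1$ and $\langle\xi,m\rangle\mapsto x_\xi(m)$ is
one-to-one.

Take $\gamma$, $\delta$ and $\fcal$ from lemma \ref{lm:sample}, and let
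$\fcal=\fcal_\nu$. By (i) there is $\eta\ge\gamma$ such that all elements
of $a_\eta\setminus a$ are greater than $\nu$. List them as
$\alpha_0<\dots<\alpha_{n-1}$, and define
\[
\gcal_0=\fcal,\qquad
\gcal_{l+1}=\gcal_l[c_{\alpha_l},F_{\alpha_l}\circ x_\eta]
\quad\text{for }l<n.
\]
By induction, $\gcal_l\in\sfr_{\alpha_l}$ for every $l<n$. We know that
$x_\eta$ is a limit of $\gcal_0$. By the choice of the labellings
$c_{\alpha_l}$, it is then a limit of each of $\gcal_1,\dots,\gcal_n$ in
turn.

In particular $\gcal_n\ne\emptyset$, so $x_\xi\rest\delta\in\gcal_n$ for
some $\xi<\gamma\le\eta$. By (\dag),
$F_{\alpha_l}\circ x_\xi=F_{\alpha_l}\circ x_\eta$ for every $l<n$. For
$\alpha\in a$ the same equation holds by (ii). This proves (b).
\end{proof}

\section{Models without large spaces of small spread}\label{sc:models}

Theorem \ref{tm:main} places a strong restriction on any model for
question (C). We use Gitik's theorem \cite{G} that if $2^\kappa>\kappa^+$
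for some singular strong limit cardinal $\kappa$, then there is an inner
model with a measurable cardinal $\mu$ of Mitchell order $\mu^{++}$.

\begin{theorem}\label{tm:sch}
Assume either that $|X|\le2^{s(X)}$ for every regular space $X$, or that
$w(X)\le2^{\hL(X)}$ for every regular space $X$. Then
$2^\kappa>\kappa^+$ for every strong limit cardinal $\kappa$.
Consequently, there is an inner model with a measurable cardinal $\mu$ of
Mitchell order $\mu^{++}$.
\end{theorem}

\begin{proof}
A strong limit cardinal $\kappa$ satisfies $2^{<\kappa}=\kappa$. If also
$2^\kappa=\kappa^+$, then the two spaces of theorem \ref{tm:main} refute
the two assumptions. For the last assertion apply Gitik's theorem to
$\kappa=\beth_\omega$.
\end{proof}

By a theorem of Solovay \cite{S}, $2^\kappa=\kappa^+$ for every singular
strong limit $\kappa$ above a strongly compact cardinal. So the examples
exist both when large cardinals are absent and when sufficiently large
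ones are present.

\begin{corollary}
Suppose that there is no inner model with a measurable cardinal, or that
there is a strongly compact cardinal. Then there are 0-dimensional spaces
$X$ and $Y$ with $|X|>2^{\hd(X)}\ge2^{s(X)}$ and $w(Y)>2^{\hL(Y)}$.
\end{corollary}

It remains to answer (B). No extra assumption is needed here. We use the
well-known device of refining a topology of small weight by the final
segments of a linear order.

\begin{proposition}
For every infinite $\kappa$ there is a Hausdorff space $L$ with
$s(L)\le\kappa$ and $o(L)>2^\kappa$.
\end{proposition}

\begin{proof}
Let $\tau$ be the least cardinal with $2^\tau>2^\kappa$, so that
$\tau\le2^\kappa$. Order ${}^\tau2$ lexicographically and let $L$ be the
set of its eventually zero elements. Then $|L|\le2^\kappa$, so $L$
carries a Hausdorff topology with a base $\mathcal U$ of size at most
$\kappa$. Refine this topology by declaring all final segments of $L$
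open.

If $f<g$ in ${}^\tau2$, then $f<x\le g$ for some $x\in L$. Hence the open
sets $\{x\in L:x>f\}$ for $f\in{}^\tau2$ are distinct, and
$o(L)\ge2^\tau$.

Let $D\subseteq L$ be discrete. Each $x\in D$ is the largest element of
$U\cap D$ for some $U\in\mathcal U$, and one $U$ cannot serve for two
points. Therefore $|D|\le\kappa$.
\end{proof}

\end{document}
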